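\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Contagion and Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize contagion and robustness to incomplete information in all finite games of perfect information without chance moves or relevant ties. The outcomes that arbitrarily small payoff uncertainty can select as the unique equilibrium form a polytope: they are the outcomes of the correlated equilibria supported on a set of strategies that is computed by linear programming. This polytope is also the smallest robust prediction. Backward induction is therefore not robust, even when players share a single prior. If it has the first mover take an outside option, then every admissible correlated equilibrium outcome is contagious. In the chain-store game with any fixed horizon, deterrence in all markets but the last is contagious. Backward induction can be eliminated even when it is a strict equilibrium that gives all players their highest payoffs.
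\end{abstract}

\section{Introduction}

Backward induction is the standard prediction in models of entry, bargaining, and sequential investment. It assumes that payoffs are commonly known, which is at best approximately true. Following Kajii and Morris (1997), one can ask whether the prediction survives when, with small prior probability, some players have other payoffs. One can also ask which outcomes are \emph{contagious}, in that such a perturbation can make them the unique equilibrium outcome. Frick, Iijima, and Oyama (2026) show that ambiguity greatly strengthens contagion. They also point out that, even without ambiguity, exact conditions for contagion and robustness are unknown for general games, and they suggest looking for such conditions in structured classes.

This paper gives exact conditions for games of perfect information, with any number of players, any tree, and any payoffs without relevant ties. In these games extreme contagion needs no ambiguity. With a single common prior, vanishingly small payoff uncertainty can remove the backward induction outcome from every equilibrium and select an outcome that rests on incredible threats. We start with an example that can be checked by hand.

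\subsection{Illustrative Example}\label{sec:example}

An investor (player 1) stays Out or goes In. After In, a manager (2) repays or diverts the funds. An auditor (3) ignores or reports a diversion, and a court (4) dismisses or upholds a report. Payoffs are as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $u_1$ & $u_2$ & $u_3$ & $u_4$\\ \hline
Out & 1&0&0&0\\
In, repay & 2&1&0&0\\
In, divert, ignore & 0&2&1&0\\
In, divert, report, dismiss & 0&0&0&1\\
In, divert, report, uphold & 0&0&2&0
\end{tabular}
\end{center}
By backward induction the court dismisses, the auditor ignores, the manager diverts, and the investor stays Out.

Now fix a small $\delta>0$ and let $p=(1+\delta)/2$. Types $1,2_L,2_H,3_L,3_H,4$ are \emph{normal}: they have the payoffs above. Each of the committed types \textsf{In}, \textsf{divert}, \textsf{report}, \textsf{uphold} receives 1 if its move is played and 0 otherwise. The common prior is proportional to the following weights.
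\begin{center}
\begin{tabular}{c|cccccccc}
weight & $p$ & $1-p$ & $\delta$ & $\delta$ & $\delta$ & $\delta$ & $\delta$ & $\delta$\\ \hline
investor & $1$ & $1$ & \textsf{In} & \textsf{In} & \textsf{In} & \textsf{In} & \textsf{In} & \textsf{In}\\
manager & $2_L$ & $2_H$ & \textsf{divert} & \textsf{divert} & \textsf{divert} & $2_H$ & \textsf{divert} & $2_L$\\
auditor & $3_L$ & $3_H$ & \textsf{report} & \textsf{report} & $3_H$ & $3_H$ & $3_L$ & \textsf{report}\\
court & $4$ & $4$ & \textsf{uphold} & $4$ & $4$ & $4$ & \textsf{uphold} & $4$
\end{tabular}
\end{center}
All players are normal with probability $1/(1+6\delta)$.

Consider any Bayesian Nash equilibrium. The committed types are reached one after another in the third column, so they play their moves. The next three columns imply in turn that $4$ dismisses, $3_H$ ignores, and $2_H$ diverts. Let $x$, $y$, $w$ be the probabilities that $1$ goes In, $2_L$ diverts, and $3_L$ ignores. Up to positive factors, the gains from these three moves are
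\[
\delta-2py,\qquad px(2w-1)-\delta,\qquad pxy-\delta .
\]
Suppose $y>0$. The second gain is then nonnegative, so $x>0$ and $w>0$. Hence the third is nonnegative, so $py\ge\delta$. But then the first is negative, contradicting $x>0$. Thus $y=0$, $x=1$, and $w=0$. The equilibrium is unique, and \emph{the backward induction outcome has probability zero}, however small $\delta$ is.

\subsection{Overview of Results}

Section~\ref{sec:main} defines a set $X$ of strategies by a finite system of linear inequalities. Roughly, $X$ contains the strategies that can spread from backward induction by best replies, when players are uncertain about the order in which the strategies become available. Theorem~\ref{thm:main} shows that an outcome is contagious if and only if it is induced by a correlated equilibrium supported on $X$. A closed set of outcomes is robust if and only if it contains all of these. So backward induction is robust exactly when every correlated equilibrium on $X$ yields its outcome.

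The usual contagion argument uses strategic complementarities, which are absent here. We replace it with two constructions. The first builds a type space on which play can move from backward induction to the target, one type at a time, while incentives are almost satisfied throughout. The second adds rare types that make the end of such a path the only equilibrium.

Section~\ref{sec:implications} gives three implications. First, if backward induction has the first mover end the game, every admissible correlated equilibrium outcome is contagious. Second, in Selten's (1978) chain store, entry deterrence is contagious at every fixed horizon of at least two markets. Third, there is a two-player partnership game in which immediate dissolution is contagious, although completion is a strict equilibrium and is best for both partners.

\subsection{Related Literature}

The closest work on dynamic games is Takahashi and Tercieux (2020). For a narrower class of perturbations, in which payoffs are almost commonly certain, they show that the backward induction outcome of a generic perfect-information game is robust. We show that this conclusion fails for the elaborations of Kajii and Morris (1997), and we determine exactly when. Fudenberg, Kreps, and Levine (1988) and Dekel and Fudenberg (1990) show that small payoff uncertainty can \emph{justify} behavior that refinements exclude, and Aghion et al.\ (2012) study the consequences for subgame-perfect implementation. Our question is when such behavior can be made the \emph{only} equilibrium. Weinstein and Yildiz (2007), and for dynamic games Chen (2012) and Penta (2012), obtain unique selection at the interim stage, for types whose prior probability may be tiny. Our selection holds with prior probability close to one.

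Contagion originates with Rubinstein (1989). Oyama and Takahashi (2020) characterize robustness in generic binary-action supermodular games. Our definition of $X$ adapts the sequential obedience condition of that paper and of Morris, Oyama, and Takahashi (2024) to many unordered strategies. Takahashi (2020) and Hoshino and Ui (2026) use rare types that react to the play of normal types to obtain counterexamples to robustness in potential games. Our rare types are of this kind.

The proofs borrow several further ideas. That behavior at unreached nodes can drift and upset backward induction is familiar from evolutionary models (N\"oldeke and Samuelson, 1993; Cressman and Schlag, 1998). Our closures are versions of the curb sets of Basu and Weibull (1991). Lemma~\ref{lem:return} is a type-space version of the fact that curb sets of perfect-information games contain the backward induction profile (Pruzhansky, 2003). Govindan and Wilson (2005) and Govindan, Laraki, and Pahl (2023) remove or relocate equilibria by perturbations that respond to play. We use types as logic gates, as in Daskalakis, Goldberg, and Papadimitriou (2009) and Deligkas et al.\ (2022). Finally, we use a theorem on random dates due to Jakobsen (2015), in the form stated by Jakobsen, S{\o}rensen, and Conitzer (2016).

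\section{Setting}

\subsection{Games and Plans}

Fix a finite game $\Gamma$ of perfect information without chance moves. It has a set $I$ of at least two players, terminal nodes $Z$, and payoffs $u_i:Z\to\mathbb R$. A \emph{move} is an edge of the tree, and each decision node has at least two. We assume \emph{no relevant ties} (Battigalli, 1997): if the paths to $z$ and $z'$ separate at a node of player $i$, then $u_i(z)\ne u_i(z')$.

A \emph{plan} of $i$ is a reduced pure strategy. We identify it with a set of $i$'s moves, one at each node of $i$ that $i$'s own earlier moves allow. Let $S_i$ be the set of plans and $S=\prod_iS_i$. Backward induction gives a unique profile $s^*\in S$, with terminal node $z^*$.

A \emph{conjecture} of $i$ is an element of $\Delta(S_{-i})$. A plan is \emph{admissible} if it is the unique best reply to some conjecture. Equivalently, no mixture of the other plans does at least as well against every $s_{-i}$. Let $A_i$ be the set of admissible plans and $A=\prod_iA_i$. Appendix~\ref{app:prelim} verifies that $s^*\in A$ and that every conjecture has an admissible best reply. A \emph{correlated equilibrium} is a $\nu\in\Delta(S)$ such that each plan $s_i$ of positive probability is a best reply to $\nu(\cdot\mid s_i)$. It is admissible if it is supported on $A$. An \emph{outcome} is an element of $\Delta(Z)$. Distances between distributions are in total variation.

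\subsection{Elaborations, Contagion, and Robustness}

An \emph{elaboration} consists of countable type sets $T_i$, a common prior $P\in\Delta(T)$ that gives each type positive probability, and bounded payoffs $v_i:Z\times T\to\mathbb R$. Players learn their own types and then play the tree of $\Gamma$. Type $t_i$ is \emph{normal} if $v_i(\cdot,t_i,t_{-i})=u_i$ for all $t_{-i}$. In an \emph{$\varepsilon$-elaboration}, the set $T^*$ of profiles of normal types has $P(T^*)\ge1-\varepsilon$. An \emph{equilibrium} is a Bayesian Nash equilibrium $(\sigma_i:T_i\to\Delta(S_i))_{i\in I}$.

\begin{defn}
An outcome $\mu$ is \textbf{contagious} if, for every $\varepsilon>0$, some $\varepsilon$-elaboration has a unique equilibrium, whose outcome is within $\varepsilon$ of $\mu$.\footnote{Frick, Iijima, and Oyama (2026) ask all types to play a target action profile. We use outcomes, and we let rare types depart from the target.} A closed set of outcomes is \textbf{robust} if, for every $\eta>0$, there is $\varepsilon>0$ such that every $\varepsilon$-elaboration has an equilibrium whose outcome is within $\eta$ of the set.
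\end{defn}

We say that backward induction is robust if the singleton consisting of the point mass on $z^*$ is robust.

\section{Main Results}\label{sec:main}

\subsection{Cascades}

A \emph{list} $\gamma$ is a finite, possibly empty, sequence of distinct elements of the disjoint union of the sets $A_i\setminus\{s_i^*\}$. Think of it as an order in which plans become available. Let $\gamma_i$ be the subsequence of $i$'s plans. For $a$ in $\gamma_i$, let $S_{-i}(\gamma,a)$ be the set of profiles in which each opponent $j$ uses either $s_j^*$ or a plan that precedes $a$ in $\gamma$.

\begin{defn}
A \textbf{cascade} is a distribution $\rho$ over lists, together with conjectures $\pi^{\gamma,a}\in\Delta(S_{-i}(\gamma,a))$, with the following property. For each player $i$, each value $g$ of $\gamma_i$ that has positive probability, and each $a$ in $g$,
\[
a\ \text{ is a best reply to }\ \sum_\gamma\rho(\gamma\mid\gamma_i=g)\,\pi^{\gamma,a}.
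\]
Let $X_i$ consist of $s_i^*$ and all plans of $i$ that some cascade lists with positive probability. Let $X=\prod_iX_i$.
\end{defn}

In the variables $\rho(\gamma)$ and $m^{\gamma,a}=\rho(\gamma)\pi^{\gamma,a}$, the best-reply conditions read
\begin{equation}\label{eq:LP}
\sum_{\gamma:\,\gamma_i=g}\ \sum_{s_{-i}}m^{\gamma,a}(s_{-i})\,\big[u_i(a,s_{-i})-u_i(b,s_{-i})\big]\ \ge\ 0\qquad\text{for all } i,\ g,\ a\in g,\ b\in S_i .
\end{equation}
The only other constraints are that $\rho$ is a probability and that $m^{\gamma,a}$ is a nonnegative measure on $S_{-i}(\gamma,a)$ of mass $\rho(\gamma)$. So $X$ is computed by finite linear programs. In applications, the second part of the following lemma is often enough.

\begin{lem}\label{lem:X}
(i) There is a cascade in which every list of positive probability is an ordering of all of $\bigcup_i(X_i\setminus\{s_i^*\})$. (ii) Every admissible best reply to a conjecture in $\Delta(X_{-i})$ belongs to $X_i$.
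\end{lem}

\subsection{Contagious and Robust Outcomes}

Let $\mathcal O$ be the set of outcomes of correlated equilibria supported on $X$. It is a polytope, and it contains the point mass on $z^*$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finite game of perfect information without chance moves or relevant ties.
\begin{enumerate}
\item An outcome is contagious if and only if it belongs to $\mathcal O$.
\item A closed set of outcomes is robust if and only if it contains $\mathcal O$.
\end{enumerate}
In particular, backward induction is robust if and only if every correlated equilibrium supported on $X$ leads to $z^*$ with probability one. Otherwise no single outcome is robust.
\end{thm}

Inside $X$, no requirement beyond correlated equilibrium survives small payoff uncertainty. Outside $X$, nothing can be forced. The second statement has content, because $X$ may exclude admissible equilibria.

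\begin{ex}[Robustness despite multiplicity]
Take the game of Section~\ref{sec:example} that starts at the manager's node. The profile (repay, report, dismiss) is an admissible Nash equilibrium. Upholding is inadmissible, so in a cascade ``report'' is a best reply only if the manager repays for sure. Thus ``repay'' precedes ``report'' in every list that contains the latter. But ``repay'' is a best reply only if ``report'' sometimes precedes it. Hence $X=\{s^*\}$, and backward induction is robust in this subgame.
\end{ex}

\subsection{Paths and Unique Selection}\label{sec:paths}

Theorem~\ref{thm:main} follows from three propositions. The first bounds what an elaboration can force.

\begin{prop}\label{prop:upper}
The set $\mathcal O$ is robust.
\end{prop}

For the converse, we separate the design of beliefs from the design of rare types. A \emph{frame} is a finite set $\Omega$ of states, with a full-support prior $P$ and a partition of $\Omega$ for each player. The cells are called types, and $t_i(\omega)$ is $i$'s type at $\omega$. Each type is marked either \emph{bound} or \emph{free}. Bound types will become the normal types. A \emph{profile} assigns a plan to each type. It induces a distribution on $S$ and a conjecture for each type. We also write $s^*$ for the profile in which all types follow backward induction.

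The \emph{regret} of plan $a$ against conjecture $\pi$ is $\max_bu_i(b,\pi)-u_i(a,\pi)$. A \emph{$\delta$-path} is a finite sequence of profiles such that consecutive profiles differ at no more than one type and, at each profile, every bound type plays an admissible plan with regret at most $\delta$. Call $\nu\in\Delta(A)$ \emph{reachable} if, for every $\delta>0$, there is a frame in which all types are bound with probability at least $1-\delta$, and a $\delta$-path from $s^*$ to a profile that induces $\nu$.

\begin{prop}\label{prop:path}
Every correlated equilibrium supported on $X$ is reachable.
\end{prop}

The proof shows that any path can be improved. Take many copies of a frame, link them weakly, and traverse the path in one copy at a time. Each resting copy has a single contact in the active copy. It can cheaply adjust its play so as to reward whatever plan that contact is using. This lowers regret in the active copy by a fixed proportion. Repeating the construction drives regret to zero.

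\begin{prop}\label{prop:select}
The outcome of every reachable distribution is contagious.
\end{prop}

Here the mixed plan of one rare type acts as a clock that points to a position on the path. Other rare types give the normal types small incentives to play as that position prescribes. If the normal types visibly fail to do so, the clock is at the start of the path. But at the start, backward induction is the only possible equilibrium play, and it is also what is prescribed. So they never visibly fail, and this forces the clock to the end. The construction is static: the ``clock'' only describes equilibrium conditions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:path} and~\ref{prop:select}, every element of $\mathcal O$ is contagious. By definition, a contagious outcome lies in every closed robust set. Since $\mathcal O$ is closed and robust, and closed supersets of robust sets are robust, both parts follow.
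\end{proof}

\section{Implications}\label{sec:implications}

\subsection{Outside Options}

Call the subtree that follows a move at the root a \emph{branch}.

\begin{cor}\label{cor:out}
Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the first mover's backward induction move ends the game;
\item[(b)] every other player moves in at most one branch, and some admissible profile that leaves the backward induction branch gives the first mover more than $z^*$ does.
\end{enumerate}
Then the contagious outcomes are exactly the outcomes of admissible correlated equilibria.
\end{cor}

In these games backward induction is robust only when admissibility and correlated equilibrium already imply its outcome. In Section~\ref{sec:example}, (In, repay, report, dismiss) is an admissible Nash equilibrium, so investment followed by sure repayment is contagious. This complements Frick, Iijima, and Oyama (2026), where ambiguity spreads the safe action of non-participation. Here, probabilistic uncertainty eliminates it.

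\subsection{The Chain Store at a Fixed Horizon}

An incumbent faces entrants $1,\dots,H$ in turn, where $H\ge2$. An entrant gets zero by staying out, a positive payoff if accommodated, and a negative payoff if fought. In these three cases the incumbent gets $M$, $0$, and $-1$ in that market. It discounts with factor $\lambda$, where $\lambda M>1$. We exclude the finitely many $\lambda$ that create ties. Under backward induction, all entrants enter and are accommodated.

\begin{cor}\label{cor:chain}
For each $k\le H-1$, the outcome in which the first $k$ entrants stay out, and the others enter and are accommodated, is contagious.
\end{cor}

In Kreps and Wilson (1982) and Milgrom and Roberts (1982), deterrence needs a horizon that grows as the tough type becomes less likely. At a fixed horizon, their outcome returns to backward induction as the uncertainty vanishes. Corollary~\ref{cor:chain} shows that with richer higher-order beliefs two markets suffice, and that deterrence then occurs in the unique equilibrium.

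\subsection{Common Interests}

Two partners alternate at dates $k=1,\dots,5$, starting with player 1. Each may quit or continue. If a player quits at date $k$, she gets $10+k$ and her partner gets $k$. If nobody quits, both get $18$. Completion is the backward induction outcome, is a strict Nash equilibrium, and is the best outcome for both.

\begin{cor}\label{cor:partner}
In the partnership game, quitting at date 1 is contagious.
\end{cor}

Lemma~\ref{lem:X}(ii) yields nothing beyond $s^*$ in this game, so the proof uses a cascade with a random order.

\section{Discussion}

\subsection{Refinements and Ambiguity}

The elaborations that we construct are finite, and their unique equilibrium is strict in plans. Each has a sequential equilibrium, which must induce those plans. So contagion does not depend on a permissive treatment of unreached information sets.

A single prior is a special case of the ambiguous elaborations of Frick, Iijima, and Oyama (2026). Hence all outcomes in $\mathcal O$ remain contagious under every updating rule that they allow. Proposition~\ref{prop:upper} does use a single prior, and ambiguity may enlarge the contagious set.

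\subsection{The Role of Rare Types}

The illustrative example uses only committed types. The proof of Proposition~\ref{prop:select} uses rare types whose payoffs depend on the terminal node and on the types of others, as the definition of Kajii and Morris (1997) permits. We do not know whether committed types alone can select all of $\mathcal O$. The type spaces in the general proof are also very large, and so is the system~\eqref{eq:LP}.

\section{Concluding Remarks}

Theorem~\ref{thm:main} identifies the sharpest prediction that survives small payoff uncertainty in a game of perfect information. Read as a design result, it identifies everything that a designer can uniquely implement by creating such uncertainty. Two questions remain. One is how much of $\mathcal O$ can be selected with a bounded number of types. The other is how far the result extends to imperfect information. Lemma~\ref{lem:connect}, which builds the paths, makes no use of the tree beyond the existence of admissible best replies. The main obstacle is to replace Lemma~\ref{lem:anchor}, which makes backward induction the unique equilibrium at the start of a path.

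\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Preliminaries}\label{app:prelim}

Normalize all $u_i$ to take values in $[0,1]$. Regret is convex in the conjecture. It changes by at most $2\delta$ when the conjecture changes by $\delta$ in total variation.

\subsection{Admissible Plans}

Two distinct plans of $i$ contain different moves at some node that both allow. By no relevant ties, they earn different payoffs against a profile that leads to this node. So conjectures with a unique best reply are dense. Taking limits, \emph{every conjecture has an admissible best reply}.

Call a move \emph{wrong} if it is not the backward induction move at its node. Let $\pi_i^*$ be the conjecture that opponents follow backward induction but tremble, independently across nodes, to each wrong move with a small rational probability. Every node allowed by $i$'s plan is then reached with positive probability. If the trembles are small enough, there is $c_0>0$ with the following property.
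\begin{itemize}
\item[$(*)$] If a plan of $i$ has a wrong move at node $h$ and none below $h$, then switching to backward induction from $h$ on gains at least $c_0$ against $\pi_i^*$.
\end{itemize}
Repeated use of $(*)$ shows that $s_i^*$ is the unique best reply to $\pi_i^*$. So $s^*\in A$.

\begin{lem}\label{lem:anchor}
Let $\kappa>0$. Suppose the types of a frame use mixed plans, inducing conjectures $\pi_t$. Suppose free types play $s^*$, and each bound type $t$ of each player $i$ maximizes
\[
u_i(\cdot,\pi_t)+\kappa\,u_i(\cdot,\pi_i^*)+\xi_t(\cdot)
\]
over $S_i$, where $0\le\xi_t<\kappa c_0$. Then all types play $s^*$.
\end{lem}

\begin{proof}
Otherwise, take a deepest node $h$ at which some plan in use has a wrong move. This plan is used by a bound type. Switch it to backward induction from $h$ on. Against plans in use, play changes only if $h$ is reached, and then everyone follows backward induction below $h$. So the first term does not fall. The second rises by at least $\kappa c_0$, and the third falls by less. This contradicts optimality.
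\end{proof}

\subsection{Closures}

A \emph{box} $Y$ assigns a nonempty set of plans $Y_t$ to each type. A \emph{$Y$-conjecture} of a type $t$ of player $i$ is a conjecture
\[
\sum_{\omega\in t}P(\omega\mid t)\,\pi_\omega,\qquad\text{where }\ \pi_\omega\in\Delta\Big(\prod_{j\ne i}Y_{t_j(\omega)}\Big).
\]
A box is \emph{closed} if $Y_t=S_i$ for free types and, for bound types, $Y_t$ contains all admissible best replies to $Y$-conjectures.

Given a profile $\alpha$, let $Y_t^0(\alpha)=\{\alpha_t\}$ for bound types and $Y_t^0(\alpha)=S_i$ for free types. Obtain $Y_t^{n+1}(\alpha)$ from $Y_t^n(\alpha)$ by adding all admissible best replies to $Y^n(\alpha)$-conjectures. The sequence stabilizes at the \emph{closure} $Y(\alpha)$, the smallest closed box that contains $\alpha$.

\begin{lem}\label{lem:return}
Every closed box of a frame contains $s^*$.
\end{lem}

\begin{proof}
Let $Y$ be closed. Fix the free types at $s^*$. Restrict each bound type to $Y_t$ and give it the payoff $u_i(\cdot,\pi_t)+\kappa u_i(\cdot,\pi_i^*)$. This finite game has an equilibrium $\sigma^\kappa$, with conjectures $\pi_t^\kappa$. Let $a_t^\kappa$ be an admissible best reply to $(\pi_t^\kappa+\kappa\pi_i^*)/(1+\kappa)$. Along some sequence $\kappa\to0$, each $a_t^\kappa$ is constant and each $\pi_t^\kappa$ converges to a $Y$-conjecture. So $a_t^\kappa\in Y_t$ along this sequence, and the restriction does not bind. Lemma~\ref{lem:anchor} gives $\sigma^\kappa=s^*$.
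\end{proof}

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:X}}

The constraints on $(\rho,m)$ are linear. By averaging, some cascade $\rho$ lists each plan in $\bigcup_i(X_i\setminus\{s_i^*\})$ with positive probability. Draw $\gamma^1,\gamma^2,\dots$ independently from $\rho$, concatenate them, and let $\gamma$ order the plans by first appearance. Almost surely all of them appear.

For a plan $a$ of $i$, let $n$ be the first index with $a\in\gamma^n$, and put $\tilde\pi=\pi^{\gamma^n,a}$. Then $\tilde\pi\in\Delta(S_{-i}(\gamma,a))$. The sequence $(\gamma_i^k)_k$ determines $n$ and $\gamma_i$. Conditional on this sequence, $\gamma^n$ has law $\rho(\cdot\mid\gamma_i^n)$, so $a$ is a best reply to the conditional mean of $\tilde\pi$. The conjectures to which $a$ is a best reply form a closed convex set. Hence $a$ is also a best reply to $\mathbb E[\tilde\pi\mid\gamma_i]$. The law of $\gamma$, with the conjectures $\mathbb E[\tilde\pi\mid\gamma]$, is the cascade required in (i).

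For (ii), suppose such a best reply were outside $X_i$. Appending it to every list of the cascade in (i) would give a cascade that lists it, a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}

Take an $\varepsilon$-elaboration. Treat normal types as bound and the others as free, and define boxes as above. Start from $Y_{t_i}=\{s_i^*\}$ for normal types and $Y_{t_i}=S_i$ for the others. Whenever a normal type $t_i$ has an admissible best reply $a\notin Y_{t_i}$ to a current $Y$-conjecture, add one such $a$ to $Y_{t_i}$. Record that conjecture as $\sum_{t_{-i}}P(t_{-i}\mid t_i)\pi^{t,a}$. Continue by transfinite induction, taking unions at limit stages. There are countably many pairs $(t_i,a)$, so this ends at a closed box $Y$.

The game restricted to $Y$ has an equilibrium $\sigma$ by the Kakutani--Fan--Glicksberg theorem, since bounded interim payoffs are continuous in the product topology. Each normal type has an unrestricted best reply in $Y_{t_i}$. So $\sigma$ is an equilibrium of the elaboration. Let $\nu\in\Delta(S)$ be its distribution.

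For $t\in T^*$, let $\gamma(t)$ list the plans added to the types $(t_j)_{j\in I}$, in the order of addition. Then $\gamma_i(t)$ depends only on $t_i$, and $\pi^{t,a}\in\Delta(S_{-i}(\gamma(t),a))$. Put
\[
\rho(\gamma)=\sum_{t\in T^*:\,\gamma(t)=\gamma}P(t),\qquad
m^{\gamma,a}=\sum_{t\in T^*:\,\gamma(t)=\gamma}P(t)\,\pi^{t,a}.
\]
Multiply the best-reply inequality for $(t_i,a)$ by $P(t_i)$, and sum over the normal types whose own sequence is $g$. Dropping the profiles outside $T^*$ changes the sum by at most $\varepsilon$. So $(\rho,m)$ satisfies \eqref{eq:LP} with $-\varepsilon$ on the right, and $\rho$ has mass at least $1-\varepsilon$. Likewise, $\nu$ satisfies the ex ante obedience inequalities of correlated equilibrium up to $\varepsilon$. Finally,
\[
\nu(S\setminus X)\ \le\ \varepsilon+\rho(\{\gamma:\ \gamma\text{ lists a plan outside }\textstyle\bigcup_iX_i\}).
\]

Take any sequence of elaborations with $\varepsilon\to0$, and any subsequence along which $(\rho,m,\nu)$ converges. The limit of $(\rho,m)$ is a cascade, so the right side tends to zero. The limit of $\nu$ is therefore a correlated equilibrium supported on $X$. By compactness, the distance from the outcome of $\sigma$ to $\mathcal O$ tends to zero with $\varepsilon$, uniformly over elaborations. \qed

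\subsection{Proof of Proposition~\ref{prop:path}}

We first realize a cascade in a frame.

\begin{lem}\label{lem:seed}
For every $\delta>0$ there is a frame in which all types are bound with probability at least $1-\delta$, and $X_i\subseteq Y_t(s^*)$ for each type $t$ of each player $i$.
\end{lem}

\begin{proof}
Take the cascade $\rho$ of Lemma~\ref{lem:X}(i), whose lists have a common length $n$. The case $n=0$ is trivial. We use the following theorem (Jakobsen, 2015; Jakobsen, S{\o}rensen, and Conitzer, 2016). \emph{For every $n$ and $\delta'>0$ there are finitely supported random integers $\tau_1<\dots<\tau_n$ such that, for any index sets $J,J'$ of equal size, the laws of $\{\tau_k:k\in J\}$ and $\{\tau_k:k\in J'\}$ are within $\delta'$.}

Draw $\gamma$ from $\rho$ and draw $\tau$ independently. Give the $k$th plan of $\gamma$ the \emph{date} $\tau_k$. In state $(\gamma,\tau)$, player $i$ has the bound type $(\gamma_i,d)$, where $d$ is the set of dates of her plans. Let $q_{i,\gamma}(d)$ be the probability of $d$ given $\gamma$, and let $\bar q_i(d)=\max_\gamma q_{i,\gamma}(d)$.

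For each $(i,\gamma,d)$, add a state of weight $\rho(\gamma)(\bar q_i(d)-q_{i,\gamma}(d))$ in which $i$ has type $(\gamma_i,d)$ and all opponents have free types. There are at most $2^n$ index sets, so the added weight is at most $|I|2^n\delta'$. Choose $\delta'$ so that this is at most $\delta$. Drop null states and normalize.

At type $(g,d)$ of player $i$, each list with $\gamma_i=g$ now has weight proportional to $\rho(\gamma)\bar q_i(d)$. So the list has conditional law exactly $\rho(\cdot\mid\gamma_i=g)$. We show that $a\in Y_{(g,d)}(s^*)$ for each $a\in g$, by induction on the date of $a$, simultaneously for all bound types. In a state of $(g,d)$ with list $\gamma$, either the opponents are free or their plans that precede $a$ have earlier dates. Thus $\sum_\gamma\rho(\gamma\mid\gamma_i=g)\pi^{\gamma,a}$ is a $Y(s^*)$-conjecture, and $a$ is an admissible best reply to it.
\end{proof}

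A \emph{lift} of a frame is another frame, with a map from its states to the original states, such that two conditions hold. The map carries the prior to the original prior. It also carries the conditional distribution at each type to that at an original type of the same player, which has the same marking. A lift of a lift is a lift. Profiles and boxes pull back to a lift, and a type has the same $Y$-conjectures as its image. So the boxes $Y^n(\alpha)$ pull back as well. Call a profile \emph{exact} if every bound type plays an admissible best reply.

\begin{lem}\label{lem:connect}
Let $\alpha$ and $\beta$ be exact profiles of a frame with the same closure $Y$. For every $d>0$, some lift has a $d$-path from $\alpha$ to $\beta$.
\end{lem}

\begin{proof}
All paths in this proof stay inside $Y$. Let $d^*$ be the infimum of the $d$ for which some lift has such a $d$-path from $\alpha$ to $\beta$. Switching types in any order shows that $d^*\le1$. We prove that $d^*=0$. Choose $\bar n$ with $Y^{\bar n}(\alpha)=Y^{\bar n}(\beta)=Y$. Fix $\delta>0$ and a lift with a $(d^*+\delta)$-path.

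\medskip\noindent\emph{Step 1: A diffuse, locally tree-like lift.}
Give each player an independent private signal, uniform on $\{1,\dots,R\}$. This replaces each type by $R$ clones. Carry out each step of the path by switching the clones one at a time. Their own conjectures do not change. Every other type's conjecture moves along the segment between its values before and after the step. By convexity, the regret bound is preserved. For large $R$:
\begin{enumerate}
\item[(a)] each type assigns probability at most $\delta$ to each type of another player, and so to each state;
\item[(b)] for each of the boxes $Y^n(\alpha)$ and $Y^n(\beta)$, every conjecture from that box is within $\delta$ of one in which all $\pi_\omega$ are pure profiles from that box.
\end{enumerate}
Property (b) holds because each old state of a type splits into $R^{|I|-1}$ equally likely states.

Next, consider the bipartite graph that joins each state to its $|I|$ types. Every finite graph has finite covering graphs of arbitrarily large girth, by the residual finiteness of free groups. Take a cover in which every ball of radius $2\bar n+4$ is a tree. Divide the probability of each state equally among its preimages. This gives a lift $D$ that still satisfies (a) and (b).

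Carry out each step of the path by switching the preimages of the type one at a time. Their own conjectures do not change. By (a) for the frame being covered, every other conjecture changes by at most $\delta$ during the step. So $D$ has a $d$-path $\sigma^0,\dots,\sigma^L$ from $\alpha$ to $\beta$, with $d=d^*+3\delta$.

\medskip\noindent\emph{Step 2: Steering one type.}
We claim that for $\theta\in\{\alpha,\beta\}$, each type $t$ of $D$, and each $a\in Y_t$, there is a $4\delta$-path from $\theta$ to a profile in which $t$ plays $a$.

Root the ball around $t$ at $t$. Every other type $v$ in it has a parent state. The \emph{children} of a type are the other types in its non-parent states. For $b\in Y_v$, define the operation ``set $v$ to $b$'' by recursion on the least $n$ with $b\in Y_v^n(\theta)$.

If $n=0$, switch $v$ to $b$. For a bound type this changes nothing. If $n>0$, then $b$ is a best reply to a $Y^{n-1}(\theta)$-conjecture. Approximate that conjecture as in (b), which assigns a plan to each child. Set the children to their assigned plans, one child after another. Meanwhile let $v$ \emph{track}: immediately after any switch by one of its children, $v$ switches to an admissible best reply to its current conjecture. Finally, switch $v$ to $b$.

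Now set $t$ to $a$. The recursion has depth at most $\bar n$, so all affected types lie in the ball. Tracking propagates only toward the root, so the process is finite. It stays in $Y$ because $Y$ is closed. The regrets of bound types are bounded as follows, using (a).
\begin{itemize}
\item A type that has not started tracking plays as in $\theta$, and play has changed at most in its parent state. Its regret is at most $2\delta$.
\item Since a tracking type last played a best reply, play has changed at most in its parent state and one other state. Its regret is at most $4\delta$.
\item After its final switch to $b$, a type's children stay fixed. Its conjecture is within $2\delta$ of one to which $b$ is a best reply, so its regret is at most $4\delta$.
\end{itemize}
This proves the claim. Running the path backward restores $\theta$.

\medskip\noindent\emph{Step 3: Linking copies.}
Fix $\eta\in(0,1)$. Choose distinct powers of two $g(\omega,i)$, indexed by the states of $D$ and the players, and an integer $q>2\max g$. The differences $g(\omega,j)-g(\omega,i)$, for $i\ne j$, are nonzero and pairwise distinct modulo $q$. Form a frame with types $(t,x)$, where $t$ is a type of $D$ and $x\in\mathbb Z_q$ indexes the \emph{copy}. For each $\omega$ and $x$ there are two states:
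\begin{itemize}
\item an \emph{internal} state, of probability $(1-\eta)P(\omega)/q$, with types $(t_i(\omega),x)_{i\in I}$;
\item a \emph{cross} state, of probability $\eta P(\omega)/q$, with types $(t_i(\omega),x+g(\omega,i))_{i\in I}$.
\end{itemize}
This is a lift of $D$. Each type's conjecture puts weight $1-\eta$ on an internal part and $\eta$ on a cross part.

Fix $x$. The cross partners of the types in copy $x$ lie in the copies $x+g(\omega,j)-g(\omega,i)$. These copies differ from $x$ and from each other. If the other copies rest at $\alpha$ or $\beta$, we can therefore steer all these partners independently. We do so by applying Step 2 inside each partner's copy, ignoring cross states.

For a bound type $t$, every $a\in Y_t$ is a best reply to some $Y$-conjecture. This holds for $\alpha_t$ by exactness and for the other plans by construction. So by (b) we can \emph{support} $(t,x)$ at $a$: we steer its cross partners until $a$ has regret at most $2\delta$ against the cross part of its conjecture.

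Convert the copies from $\alpha$ to $\beta$ one at a time. To convert copy $x$, first support each of its bound types at its plan in $\alpha$. Then follow $\sigma^0,\dots,\sigma^L$ in copy $x$. A step by a free type is taken directly. A step in which a bound type goes from $a$ to $a'$ is taken as follows.
\begin{enumerate}
\item The type switches to an admissible best reply to its full conjecture.
\item The steering of its cross partners is undone, and they are steered to support $a'$. After each switch by one of these partners, the type again switches to an admissible best reply.
\item The type switches to $a'$.
\end{enumerate}
When copy $x$ has reached $\beta$, undo all steering.

Outside copy $x$, regret is at most $\eta+4\delta$. Inside copy $x$, it is at most $\eta$ while the supports are first installed and finally removed, because internal play is then exact. In between, a type that is in the middle of a step has regret at most $2\delta$. Every other bound type of copy $x$ is supported, and its internal regret is at most $d+2\delta$. The extra $2\delta$ allows for the one type in the middle of a step. Its total regret is thus at most $(1-\eta)d+2\delta$.

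Hence $d^*\le\max\{\eta,(1-\eta)(d^*+3\delta)\}+4\delta$. Letting $\delta\to0$ gives $d^*\le\max\{\eta,(1-\eta)d^*\}$ for all $\eta\in(0,1)$. If $d^*>0$, this fails at $\eta=d^*/2$.
\end{proof}

To prove the proposition, let $\nu$ be a correlated equilibrium supported on $X$. Take the frame of Lemma~\ref{lem:seed}. Draw $s$ from $\nu$ independently of the state, and tell each player her own $s_i$. This is a lift. Let $\beta$ be the profile in which all types obey their recommendations. Both $s^*$ and $\beta$ are exact. Lemma~\ref{lem:seed} gives $\beta\in Y(s^*)$, and Lemma~\ref{lem:return} gives $s^*\in Y(\beta)$. So the two closures coincide, and Lemma~\ref{lem:connect} applies. Lifts preserve both the distribution induced by $\beta$ and the probability that all types are bound. \qed

\subsection{Proof of Proposition~\ref{prop:select}}

Let $\nu$ be reachable and fix $\delta\in(0,1)$. Take a frame and a $\delta$-path $s^*=\sigma^0,\dots,\sigma^L$ as in the definition. Delete repetitions, and let $t^k$ be the type that switches at step $k$. By cloning, as in Step 1 above, assume that each type assigns probability at most $\delta$ to each type of another player.

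For each admissible plan $a$, fix a rational conjecture $\pi_a$ to which $a$ is the unique best reply, taking $\pi_{s_i^*}=\pi_i^*$. Let $c>0$ be a lower bound on the margins by which these plans beat all others. It depends only on $\Gamma$.

\medskip\noindent\emph{Step 1: Simplifying the tree.}
Merge consecutive nodes of the same player. Up to relabeling, this changes neither the plans nor the terminal nodes that they induce. Call two moves \emph{adjacent} if one immediately follows the other. Adjacent moves now belong to different players. A move has no adjacent move only if it leads from the root to a terminal node. Call such a move \emph{isolated}. If all moves are isolated, the result is trivial.

We may assume that there is at most one isolated move. Indeed, all but the first mover's best isolated move are strictly dominated for her normal types, and we can make them so for her other types. Where the path or a conjecture $\pi_a$ uses one of them, replace it by the best one. This changes no payoff comparison of any opponent. It does not change $\nu$, which is supported on $A$. A plan is now determined by its non-isolated moves. Let $N$ be the number of moves.

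\medskip\noindent\emph{Step 2: Auxiliary types.}
We specify an elaboration by listing states with positive weights. At the end we normalize the weights and merge states with the same type profile, averaging payoffs. Non-normal types are called \emph{auxiliary}. Their payoff is zero except where stated. The \emph{objective} of a type is the weighted sum of its expected payoffs over its states. For a type $v$ and one of its moves $e$, let $r_v(e)$ be the probability that $v$'s plan contains $e$.

\emph{Guides.} For each node $h$, add one auxiliary type of each player, and a state in which these types meet. Scale their payoffs there so that each one's objective is the number of moves played on the path to $h$. By induction along this path, in every equilibrium each guide's plan contains all its moves on the path.

\emph{Objectives.} Let $v$ be auxiliary with move $e$, and let $t$ be any type with a move $e'$ adjacent to $e$. Let $h$ be the endpoint of the later of the two moves. Add a state in which $v$ meets $t$ and the remaining players' guides to $h$. Play in that state passes through $h$ with probability $r_v(e)r_t(e')$. By paying $v$ in this event, we add any desired multiple of $r_v(e)r_t(e')$ to its objective. A state in which $v$ meets only guides similarly adds any multiple of $r_v(e)$. The weights of all these states can be as small as we like.

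To every auxiliary objective we add the tie-breaking term $\zeta\sum_k2^{-k}r_v(e_k)$, where $e_1,e_2,\dots$ are the player's moves. The number $\zeta>0$ is small relative to all the thresholds below. This term is less than one, so it does not affect the argument for guides.

\emph{Gates.} A gate at move $e$ is an auxiliary type $v$ with objective $r_v(e)\,\ell$, where $\ell$ is affine in variables $r_t(e')$ at moves adjacent to $e$. Its \emph{value} $r_v(e)$ is 1 if $\ell>\zeta$ and 0 if $\ell<-\zeta$. The choices
\[
\ell=x-\tfrac12,\qquad \tfrac12-x,\qquad \sum_{k=1}^nx_k-\tfrac12,\qquad \sum_{k=1}^nx_k-n+\tfrac12
\]
give COPY, NOT, OR, and AND gates. Each takes the correct Boolean value whenever those inputs that equal 0 or 1 determine it.

COPY gates carry a value 0 or 1 between any two moves that are connected by adjacency. To cross between non-isolated root moves $e$ and $\hat e$, take a value $x$ at a move adjacent to $e$, and a type of the first mover with objective $2x\,r(e)+r(\hat e)$. Then $r(\hat e)=1-x$ whenever $x\in\{0,1\}$, and a NOT gate recovers $x$. So values can be delivered to any non-isolated move, and we can wire gates together freely.

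\emph{Commanded types.} Give an auxiliary type $v$ the objective $\sum_e(2y_e-1)r_v(e)$. The sum is over its non-isolated moves, and each $y_e$ is a gate value. If $(y_e)_e$ is the indicator of a plan, that plan is $v$'s unique best reply.

\medskip\noindent\emph{Step 3: The elaboration.}
A \emph{position} consists of a prescribed profile and at most one \emph{exempt} type. For $k=1,\dots,L$ in turn, list the three positions
\[
(\sigma^{k-1},\text{none}),\qquad(\sigma^{k-1},t^k),\qquad(\sigma^k,t^k),
\]
and end with $(\sigma^L,\text{none})$. Number the positions $0,\dots,K$. Two consecutive positions involve at most one exempt type. A type's prescription changes between them only if it is exempt at both.

The \emph{clock} is a gate with value $\tau$, whose input is given below. For $1\le n\le K$, let $b_n$ be the gate with $\ell=\tau-n/(K+1)$. Put $b_0=1$ and $b_{K+1}=0$. Define
\[
J=\Big\{n\in\{0,\dots,K\}:\ \frac n{K+1}-\zeta\le\tau\le\frac{n+1}{K+1}+\zeta\Big\}.
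\]
This set consists of one position or two consecutive positions. We have $b_n=1$ for $n\le\min J$ and $b_n=0$ for $n>\max J$. For a set $Q$ of positions, let $\chi_Q$ be the OR, over the maximal intervals $[n,n']$ of $Q$, of ``$b_n$ AND NOT $b_{n'+1}$''. Then $\chi_Q=1$ if $J\subseteq Q$, and $\chi_Q=0$ if $J\cap Q=\emptyset$. So we can command a type to use a plan that depends on the position. It obeys whenever this plan is constant on $J$.

Put $\kappa=6\delta/c$ and $\theta=\delta/(4|I|N)$, and take $\zeta<\theta$. The elaboration has the following parts.
\begin{itemize}
\item \emph{Frame.} Each state $\omega$ has weight $P(\omega)$. Bound types are normal. Free types are commanded to use their prescribed plans.
\item \emph{Rewards.} Let $B$ be a common denominator of the conjectures $\pi_a$. For each bound type $t$, add $B$ states of weight $\kappa P(t)/B$ each, in which $t$ meets new commanded types. At a position that prescribes $a$ for $t$, they are commanded to use $B$ profiles whose empirical distribution is $\pi_a$.
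\item \emph{Sensors.} For each bound type $t$ and each of its non-isolated moves $e$, add two gates, with $\ell=r_t(e)-\theta$ and $\ell=1-r_t(e)-\theta$. At a position where $t$ is not exempt, the first is \emph{armed} if $t$'s prescribed plan omits $e$, and the second is armed if it contains $e$. Neither is armed where $t$ is exempt.
\item \emph{Alarm.} The alarm is the OR, over all sensors, of ``the sensor AND $\chi_Q$'', where $Q$ is the set of positions at which that sensor is armed. The clock $\tau$ is NOT the alarm.
\end{itemize}
Give all states other than frame and reward states a total weight below $\min\{\delta,\kappa c_0\}\min_tP(t)$.

\medskip\noindent\emph{Step 4: Equilibrium.}
The elaboration is finite, so it has an equilibrium. Fix one.

Suppose the alarm has value 1. Then $\tau=0$ and $J=\{0\}$. The free types play $s^*$, and the reward states present each bound type with $\pi_i^*$. Lemma~\ref{lem:anchor} applies, with $\xi_t$ the contribution of the sensor states divided by $P(t)$. So all types of the frame play $s^*$. Every sensor armed at position 0 then has value 0, and $\chi_Q=0$ for all other sensors. So the alarm has value 0, a contradiction.

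Thus the alarm is not 1. No sensor that is armed throughout $J$ can then have value 1, so each such sensor has $\ell\le\zeta$. At most one type $t^\circ$ is exempt somewhere in $J$. Every other type of the frame has a constant prescription on $J$. If free, it obeys this prescription. If bound, it obeys with probability at least $1-2N\theta$.

Consider any bound type $t$, possibly $t^\circ$, whose prescription $a$ is constant on $J$. Its conjecture on the frame states is within $\delta+2|I|N\theta=3\delta/2$ of its conjecture at a profile of the path in which it plays $a$. So $a$ has regret at most $4\delta$ on the frame states. Measured in units of $P(t)$, the sensor states change any payoff comparison by less than $\delta$. The reward states favor $a$ over every other plan by at least $\kappa c=6\delta$. Hence $t$ plays $a$ with probability one.

Every sensor that is armed somewhere in $J$ belongs to such a type, so it has value 0. For all other sensors, $\chi_Q=0$. Therefore the alarm is 0, $\tau=1$, and $J=\{K\}$. All types of the frame play $\sigma^L$.

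All gate values are now determined and lie in $\{0,1\}$. So each auxiliary type maximizes a determined function of its own plan. For small $\zeta$, the tie-breaking term makes the maximizer unique. The equilibrium is therefore unique and strict.

States outside the frame have total weight at most $|I|\kappa+\delta$. So the outcome is within this distance of the outcome of $\nu$, and all types are normal with probability at least $1-|I|\kappa-2\delta$. Since $\kappa=6\delta/c$, letting $\delta\to0$ completes the proof. \qed

\section{Proofs for Section~\ref{sec:implications}}

\subsection{Proof of Corollary~\ref{cor:out}}

Let player 1 be the first mover. It suffices to show that $X_j=A_j$ for all $j\ne1$. Lemma~\ref{lem:X}(ii) then puts in $X_1$ every plan that player 1 uses in an admissible correlated equilibrium.

A player $j\ne1$ who does not move in the backward induction branch is indifferent among all plans against $s^*$. So $X_j=A_j$ by Lemma~\ref{lem:X}(ii). This settles (a).

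For (b), let $s$ be the given admissible profile. Let the opponents of player 1 who move in the backward induction branch use $s^*$, and let her other opponents use $s$. This profile lies in $X_{-1}$. Against it, $s_1$ earns more than $u_1(z^*)$, whereas any plan that enters the backward induction branch earns at most $u_1(z^*)$. So $X_1$ contains a plan that leaves this branch. Against that plan, the other players of the branch are indifferent among all their plans. Hence $X_j=A_j$ for them too. \qed

\subsection{Proof of Corollary~\ref{cor:chain}}

Define profiles $s^k$ for $0\le k\le H-1$. Entrant $j$ stays out if and only if $j\le k$ and nobody has entered yet. The incumbent fights the first entry if it occurs in a market $j\le k$, and accommodates otherwise. Each $s^k$ is a Nash equilibrium with the stated outcome, and $s^0=s^*$. We show that $s^k\in X$.

Every plan of an entrant is admissible, because a conjecture can reach all her nodes and specify the incumbent's response at each. The incumbent's plan in $s^k$ is also admissible. To see this, suppose that for each $j\le k$ entrant $j+1$ stays out exactly when the first entry occurred in market $j$ and was fought, and that all other entrants always enter. Since $\lambda M>1$, the plan is strictly optimal at each of its nodes. Adding small trembles makes it the unique best reply.

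Suppose $s^k\in X$ and $k\le H-2$. We apply Lemma~\ref{lem:X}(ii) three times. First, modify the plan of entrant $k+2$ so that she stays out if the first entry occurred in market $k+1$ and was fought. This history is unreached under $s^k$, so the modified plan is a best reply and belongs to her set in $X$. Second, the incumbent's plan in $s^{k+1}$ is a best reply to the entrants' plans in $s^k$ with this modification. Third, the plan of entrant $k+1$ in $s^{k+1}$ is a best reply to that incumbent plan and the other entrants' plans in $s^k$. All other plans in $s^{k+1}$ are as in $s^k$. So $s^{k+1}\in X$. \qed

\subsection{Proof of Corollary~\ref{cor:partner}}

Let $q_k$ be the plan that first quits at date $k$, and let $C$ be the plan that always continues. For $k\le4$, the plan $q_k$ is the unique best reply to $q_{k+1}$, so it is admissible. Put probability $1/2$ on each of the lists
\[
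(q_2,q_1,q_4,q_3)\qquad\text{and}\qquad(q_1,q_3,q_2,q_4).
\]
Each player's own subsequence is the same in both. For $k=1,2,3$, the plan $q_{k+1}$ precedes $q_k$ in one of the lists. So the conjecture $\frac12q_{k+1}+\frac12C$ is available for $q_k$. Against these conjectures, $q_1$, $q_2$, and $q_3$ earn $11$, $12$, and $13$. The best alternatives earn $10$, $10.5$, and $11$. Finally, $q_1$ precedes $q_4$ in both lists, and $q_4$ is a best reply to $q_1$. This is a cascade, so the Nash equilibrium $(q_1,q_2)$ lies in $X$. \qed

\end{document}
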